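\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Two chains refute the Amemiya--Ando conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47H09, 46C05}

\begin{document}

\begin{abstract}
We give a short proof that a product of three orthogonal projections,
repeated in a suitable order, can diverge in norm at a vector. It rests on
listing one explicit sequence of vectors in two different orders.
\end{abstract}

\maketitle

The aim of this note is a short proof of the following result.

\begin{theorem}
Every infinite dimensional Hilbert space $H$, real or complex, admits
orthogonal projections $Q_1,Q_2,Q_3$, a vector $x$ and a choice of
$P_n\in\{Q_1,Q_2,Q_3\}$, $n\ge1$, such that $P_n\cdots P_1x$ does not
converge in norm.
\end{theorem}

Amemiya and Ando \cite{AA} showed that such products of finitely many
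projections converge weakly, and asked about norm convergence. Paszkiewicz
\cite{P5} answered in the negative with five projections. Theorem~0 contains
his theorem, since two of the five may be left unused. The reduction to
three, which is the least possible number, is due to Paszkiewicz \cite{P3}
and to Kopeck\'a and M\"uller \cite{KM}. The simplest earlier proof known to
us is that of Kopeck\'a and Paszkiewicz \cite[Section~2]{KP}. These proofs
build an approximate quarter turn by an induction on small perturbations,
and then glue infinitely many turns together. For three projections the
gluing needs further estimates, because neighbouring turns disturb each
other.

We replace both the induction and the gluing by the exact identity of
Lemma~1, obtained from two opposite orderings of the same vectors. Other
ingredients are borrowed. The slow walk along quarter circles goes back to
Hundal \cite{Hu} and is used in all the proofs above. Tilting its points
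into new directions, recovering its steps by alternating projections, and
separating even turns from odd ones are ideas of \cite{P5}; see also
\cite{P3,KP}. Lemma~2 is a variant of \cite[Lemma~2]{P5} and
\cite[Lemma~1.3]{P3}, and is proved here in full.

Projections are always orthogonal, and $F\wedge G$ is the projection onto
the intersection of the ranges of $F$ and $G$. A sequence of projections is
called a \emph{chain} if some rearrangement of it is decreasing. We work in
a Hilbert space $K$, over the same field as $H$, with an orthonormal basis
$e_1,e_2,\dots,z_2,z_3,\dots$. The only result quoted, beyond the basic
properties of positive operators, is von Neumann's theorem \cite{vN}: for
any projections $F,G$ and any vector $y$, the sequence $(FG)^my$ converges
in norm to $(F\wedge G)y$.

\begin{lemma}
There are chains $(F_j)_{j\ge2}$ and $(G_j)_{j\ge2}$ in $K$, vectors
$y_j\in K$ and a number $c>0$ such that
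\[
(F_j\wedge G_j)\,y_{j-1}=y_j\quad(j\ge3),\qquad
\|y_{4j}-y_j\|\ge c\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
Split the integers $j\ge2$ into blocks $B_n=\{2^n,\dots,2^{n+1}-1\}$,
$n\ge1$. For $j=2^n+k\in B_n$ put
\[
v_j=e_n\cos\frac{\pi k}{2^{n+1}}+e_{n+1}\sin\frac{\pi k}{2^{n+1}}
+\frac{z_j}{j}.
\]
Then
\begin{equation}\label{far}
v_i\perp v_j\qquad\text{for } i\in B_m,\ j\in B_n,\ |m-n|\ge2.
\end{equation}
For $j\ge3$ let $c_j=\langle v_{j-1},v_j\rangle/\|v_j\|^2$. If
$j-1\in B_n$, then $j\le2^{n+1}$ and
\[
1>c_j=\frac{\cos(\pi/2^{n+1})}{1+j^{-2}}
\ge\frac{\cos(\pi/j)}{1+j^{-2}}>0 .
\]
Thus $1-c_j=O(j^{-2})$ and $c:=\prod_{j\ge3}c_j>0$. Put $y_2=v_2$ and
$y_j=c_3\cdots c_j\,v_j$. We have $\|y_j\|\ge c$, and $y_{4j}\perp y_j$ by
\eqref{far}, so $\|y_{4j}-y_j\|\ge c$.

Now list the integers $j\ge2$ in two ways:
\begin{align*}
&B_1,\ B_3,B_2,\ B_5,B_4,\ \dots &&\text{with each block in increasing order,}\\
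&B_2,B_1,\ B_4,B_3,\ B_6,B_5,\ \dots &&\text{with each block in decreasing order.}
\end{align*}
Each pair of neighbouring blocks is swapped in exactly one list. So two
distinct indices from the same block, or from neighbouring blocks, appear in
opposite orders in the two lists. Any other two appear in their natural
order in both. Let $I_j$ be the tail of the first list starting at $j$, and
$J_j$ the tail of the second list starting at $j$. It follows that, for
$j\in B_n$,
\begin{equation}\label{tails}
I_j\cap J_j=\{j\}\cup B_{n+2}\cup B_{n+3}\cup\cdots.
\end{equation}
Let $F_j$ and $G_j$ be the projections onto the closed linear spans of
$\{v_i:i\in I_j\}$ and $\{v_i:i\in J_j\}$, respectively. Each of these
sequences decreases along its own list, so both are chains.

Fix $j\ge3$ and put $u=v_{j-1}-c_jv_j$. Since $F_j\wedge G_j$ fixes $v_j$,
it remains to show that it annihilates $u$. We have $u\perp v_j$ by the
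choice of $c_j$. Hence, by \eqref{far} and \eqref{tails}, $u\perp v_i$ for
all $i\in I_j\cap J_j$. The finite sum
\[
z=\sum_{i\notin I_j\cap J_j} i\,\langle u,v_i\rangle\,z_i
\]
therefore satisfies $\langle z,v_i\rangle=\langle u,v_i\rangle$ for every
$i\ge2$, and so $F_j(u-z)=0$. Moreover, $F_jz_i=0$ for $i\notin I_j$, and
$G_jz_i=0$ for $i\notin J_j$. Thus $F_j\wedge G_j$ annihilates $u-z$ and
every term of $z$, and hence also $u$.
\end{proof}

\begin{lemma}
Given a chain $(F_j)$ and numbers $\delta_j>0$, there are an operator
$0\le S\le1$ and integers $k_j\ge1$ such that $\|S^{k_j}-F_j\|<\delta_j$
for all $j$.
\end{lemma}

\begin{proof}
After renumbering we may assume that $F_1\ge F_2\ge\cdots$. Let $s_0=0$.
Given $s_{j-1}<1$, choose $k_j$ with $s_{j-1}^{k_j}<\delta_j$, and then
$s_j\in(s_{j-1},1)$ with $1-s_j^{k_j}<\delta_j$. The operator
\[
S=\sum_{i\ge1}(s_i-s_{i-1})F_i
\]
commutes with every $F_j$. It satisfies $s_j\le S\le1$ on the range of
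$F_j$, and $0\le S\le s_{j-1}$ on the kernel of $F_j$. Hence
$\|S^{k_j}-F_j\|\le\max\{1-s_j^{k_j},\,s_{j-1}^{k_j}\}<\delta_j$.
\end{proof}

\begin{corollary}
There are operators $0\le S,T\le1$ in $K$, a vector $y\in K$ and finite
products $A_j$ of $S$ and $T$, $j\ge3$, such that $A_j\cdots A_3y$ does not
converge in norm.
\end{corollary}

\begin{proof}
Take $F_j,G_j,y_j,c$ from Lemma~1. By von Neumann's theorem there are
$m_j\ge1$ with
\[
\|(F_jG_j)^{m_j}y_{j-1}-y_j\|<2^{-j}c,\qquad j\ge3.
\]
For each $j$ there is $\delta_j>0$ such that this inequality remains true
when $F_j$ and $G_j$ are changed by less than $\delta_j$ in norm. Applying
Lemma~2 to each chain, with $\delta_2=1$, we obtain operators
$0\le S,T\le1$ and exponents $k_j,l_j\ge1$ for which
\[
A_j=(S^{k_j}T^{l_j})^{m_j}\qquad\text{satisfies}\qquad
\|A_jy_{j-1}-y_j\|<2^{-j}c .
\]
Put $x_2=y=y_2$ and $x_j=A_jx_{j-1}$. As $\|A_j\|\le1$, we have
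\[
\|x_j-y_j\|\le\|x_{j-1}-y_{j-1}\|+2^{-j}c .
\]
Thus $\|x_j-y_j\|\le c/4$, and $\|x_{4j}-x_j\|\ge c/2$, for all $j\ge2$.
\end{proof}

\medskip
\noindent\textbf{4. Proof of Theorem 0.}
We apply the classical dilation of a positive contraction to a projection
(see \cite{Ha}). With $S,T,y$ from Corollary~3, let
$Q_1=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
\[
Q_2=\begin{pmatrix}S&\sqrt{S-S^2}\\ \sqrt{S-S^2}&1-S\end{pmatrix},\qquad
Q_3=\begin{pmatrix}T&\sqrt{T-T^2}\\ \sqrt{T-T^2}&1-T\end{pmatrix}
\]
act in $K\oplus K$. These matrices are self-adjoint and equal to their
squares, so they are projections. For $w\in K$,
\[
Q_1Q_2(w,0)=(Sw,0),\qquad Q_1Q_3(w,0)=(Tw,0).
\]
In the infinite word $\cdots A_5A_4A_3$ replace every $S$ by $Q_1Q_2$ and
every $T$ by $Q_1Q_3$, and call the result $\cdots P_3P_2P_1$. For
$x=(y,0)$, the sequence $P_n\cdots P_1x$ has the divergent subsequence
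$(A_j\cdots A_3y,\,0)$. Finally, identify $K\oplus K$ with a closed subspace
of $H$, and extend $Q_1,Q_2,Q_3$ by zero on its orthogonal complement.
\qed

\end{document}
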